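\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\phi}{\varphi}
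\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Primitive ideals of affine Yangians of $\gl_1$]{Levi restriction and primitive ideals of shifted affine Yangians of $\gl_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shifted affine Yangians of $\gl_1$ surject onto the quantized Coulomb branches of the Jordan quiver, and they have further quotients generated by deformed Calogero--Moser operators. We determine all of their primitive ideals, for every shift, when the ratio $h_1/h_2$ of the parameters is irrational.

We construct ideals by quantizing the method Muthiah and Weekes use to embed Coulomb branches, with a finite-dimensional module taking the place of their cone point. We then show that nothing else occurs: a primitive ideal that is not generated by central elements comes from a unique finite-dimensional simple module and a unique triple of non-negative integers. As an application, we decide which central quotients of these algebras are simple.
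\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shifted affine Yangians and their quotients}
Let $h_1,h_2,h_3$ be non-zero complex numbers with sum zero, and put $\sigma=h_1h_2h_3$. Throughout the paper we assume that $h_1/h_2\notin\QQ$. For each $k\in\ZZ$ there is a \emph{shifted affine Yangian} $Y_k$ of $\gl_1$. It is generated by elements $e[p]$ and $f[p]$, linear in a polynomial $p(z)$, and by the coefficients of a series
\[
\psi(u)=u^k\exp\big(c_0u^{-1}+c_1u^{-2}+\cdots\big)
\]
in which $c_0$ and $c_1$ are central (see \S\ref{sec:definition}). The algebra $Y_0$ is the one that acts on the cohomology of instanton moduli spaces in the work of Schiffmann--Vasserot \cite{SV} and Maulik--Okounkov \cite{MO}.

These algebras have many small quotients. For $k\geq0$, Kodera and Nakajima \cite{KN} map $Y_k$ onto the quantized Coulomb branches of the Jordan quiver with framing $k$, which are spherical Cherednik algebras. Their maps single out one of the three parameters, whereas $Y_k$ is symmetric in all three. Quotients that mix two parameters appear in the deformed Calogero--Moser systems of Sergeev and Veselov \cite{SeV}, and quotients that mix all three were found by Gaiotto and Rap\v{c}\'ak \cite{GR}.

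This raises the problem of finding all primitive quotients of $Y_k$, and of deciding when there are none beyond the central ones. We solve this problem. The standard tools for classifying primitive ideals do not apply directly, because $Y_k$ is not Noetherian and has infinite Gelfand--Kirillov dimension.

\subsection{Quantizing the cone point}
Muthiah and Weekes \cite{MW} construct closed embeddings of Coulomb branches as follows. They separate the gauge variables into two groups by Levi restriction, evaluate one factor at its cone point, and control the resulting rational map by following fundamental monopole operators (FMOs). They point out that the cone point need not quantize. We apply their method to $Y_k$ itself, using any finite-dimensional simple module as a quantum cone point.

For $\{a,b,c\}=\{1,2,3\}$, define
\begin{equation}\label{eq:Lambda}
\Lambda_{a,w}(u)=\frac{(u-w+h_b)(u-w+h_c)}{(u-w)(u-w-h_a)}.
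\end{equation}
Let $F$ be a finite-dimensional simple $Y_k$-module and let $\bN=(N_1,N_2,N_3)\in\ZZ_{\geq0}^3$. Take variables $w_1,\dots,w_n$ of types $a_1,\dots,a_n$, where the type $a$ is used $N_a$ times. Let $\su_r$ be the shift operator with $w_s\su_r=\su_r(w_s+\delta_{rs}h_{a_r})$. The following are difference operators with rational coefficients in $\End(F)$:
\begin{equation}\label{eq:map}
\begin{aligned}
\psi(u)&\mapsto\psi(u)\prod_r\Lambda_{a_r,w_r}(u),\\
e[p]&\mapsto e\Big[p\prod_r\Lambda_{a_r,w_r}\Big]+\sum_rp(w_r)\prod_{s>r}\Lambda_{a_s,w_s}(w_r)\,\su_r,\\
f[p]&\mapsto f[p]-\sum_r\frac{\sigma}{h_{a_r}^2}\,\su_r^{-1}\,p(w_r)\,\psi(w_r)\prod_{s<r}\Lambda_{a_s,w_s}(w_r).
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:intro-construction}
The formulas \eqref{eq:map} define a homomorphism, and its kernel $P(\bN,F)$ is a primitive ideal of $Y_k$. The quotient is a domain if and only if $\dim F=1$. If $P(\bN,F)$ annihilates a finite-dimensional simple module $F'$, then $P(\bN+\bN',F)\subset P(\bN',F')$ for all $\bN'$.
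\end{Theorem}

See Theorem \ref{thm:ideals} in the main text. The last assertion is the quantum counterpart of the embeddings of \cite{MW}. When $\dim F=1$, the formulas are those behind the known quotients above, up to rescaling the $\su_r$.

\subsection{Primitive ideals}
Our main result is that this construction is exhaustive.

\begin{Theorem}[Theorem \ref{thm:primitive} in the main text]\label{thm:intro-main}
The primitive ideals of $Y_k$ are the following, each listed exactly once:
\begin{enumerate}
\item the ideals $(c_0-\chi_0,\,c_1-\chi_1)$ for $\chi=(\chi_0,\chi_1)\in\CC^2$;
\item the ideals $P(\bN,F)$, for $\bN\in\ZZ_{\geq0}^3$ and $F$ an isomorphism class of finite-dimensional simple $Y_k$-modules.
\end{enumerate}
\end{Theorem}

In particular, a primitive quotient that is a domain is either a central quotient or the image of \eqref{eq:map} with $\dim F=1$. For $k\geq2$ the theorem takes the finite-dimensional simple modules as its input, and we do not enumerate them.

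The proof runs Levi restriction backwards. We show that $\psi(u)$ has boundedly many poles in any proper quotient of a central quotient, and use this to find a faithful module on which its coefficients act locally finitely. If the poles can move arbitrarily far, then one of them escapes along a straight line. The undressed FMOs are locally ad-nilpotent, and this forces an escaping pole to be one of the variables $w_r$. What remains after these variables are removed is finite-dimensional.

\subsection{Simplicity}
Write $Y_k^\chi=Y_k/(c_0-\chi_0,c_1-\chi_1)$. Call $\chi$ \emph{resonant} if
\begin{equation}\label{eq:resonant}
\chi_1+\frac{\chi_0^2}{2}=\sigma\Big(\frac{N_1}{h_1}+\frac{N_2}{h_2}+\frac{N_3}{h_3}\Big)\qquad\text{for some }\bN\in\ZZ_{\geq0}^3.
\end{equation}

\begin{Theorem}\label{thm:intro-simple}
The algebra $Y_k^\chi$ fails to be simple exactly in the following cases:
\begin{enumerate}
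\item $k=0$, $\chi_0=0$ and $\chi$ is resonant;
\item $k=1$ and $\chi$ is resonant;
\item $k\geq2$.
\end{enumerate}
If $h_1/h_2$ is not a quadratic irrational, then in cases (1) and (2) there is exactly one non-zero prime ideal, and the corresponding quotient is simple.
\end{Theorem}

The proof is in \S\ref{sec:simplicity}. The irrationality of $h_1/h_2$ is essential to our arguments. At rational ratios, type A Cherednik algebras have finite-dimensional modules, and these produce more ideals. We leave the following open.

\begin{Problem}
Classify the primitive ideals of $Y_k$ when $h_1/h_2\in\QQ$.
\end{Problem}

\subsection{Previous work}
We are not aware of an earlier classification of ideals in $Y_k$, for any $k$. The closest results concern two other classes of algebras. For Cherednik algebras, and so for the Coulomb branch quotients of $Y_k$, primitive ideals were studied by Ginzburg \cite{Gi} and classified in terms of finite-dimensional modules by Losev \cite{Lo}. For affine Lie algebras, Biswal and Sierra \cite{BS} prove that the enveloping algebra is simple at non-zero level. At level zero, Petukhov and Sierra \cite{PS} find a sequence of ideals such that every non-zero ideal contains one of them. Proposition \ref{prop:hankel} below plays a similar role for $Y_k$.

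Several of our ingredients have precedents. The formulas \eqref{eq:map} are instances of the Drinfeld coproduct with vector representations \cite{FFJMM,Ts,GR}. Reading off primitive ideals from the Zariski closure of a set of weights goes back to Musson and Van den Bergh \cite{MVdB}. For Yangians of finite type, Kamnitzer, Pham and Weekes \cite{KPW} split off a variable by inverting an FMO. Our argument also relies on that FMO, but it does not use such a localization.

\subsection{Relation to physics}
The algebra $Y_1$ arises from M2 branes in twisted M-theory \cite{Co,GO}, and it is the simplest deformed double current algebra (see also \cite{EKR}). In \cite{GR} the integers $N_1,N_2,N_3$ count branes in three orientations. Theorems \ref{thm:intro-main} and \ref{thm:intro-simple} show that for irrational $h_1/h_2$ these configurations account for every proper primitive quotient of $Y_1^\chi$.

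\subsection{Outline of the paper}
In \S2 we define $Y_k$ and its rational modules. In \S3 we develop Levi restriction and prove Theorem \ref{thm:intro-construction}. In \S4 we study the weights of an arbitrary proper quotient, and in \S5 we prove Theorems \ref{thm:intro-main} and \ref{thm:intro-simple}. Appendix \ref{sec:appendix} contains two lemmas from commutative algebra.

\subsection{Notation}
Rational functions of $u,u_1,u_2,\dots$ are expanded at infinity. We write $\Res$ for the coefficient of $u^{-1}$, or of $u_1^{-1}\cdots u_n^{-1}$, and $\Res_x$ for the residue at a point $x$. The ring of symmetric polynomials in $n$ variables is $\Sy_n$, and $\Delta_n$ is the Vandermonde determinant. The letter $K$ denotes an algebraically closed field containing $\CC$, and a subscript $K$ denotes extension of scalars.

\section{Shifted affine Yangians of $\gl_1$}

\subsection{Definition}\label{sec:definition}
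Put
\[
g(x)=\prod_{a=1}^3\frac{x+h_a}{x-h_a},\qquad \zeta(x)=\frac1x\prod_{a=1}^3(x+h_a),
\]
so that $g(x)=\zeta(x)/\zeta(-x)$. We abbreviate $g_x(u)=g(u-x)$. A direct check gives
\begin{equation}\label{eq:shift}
\Lambda_{a,w}=g_w\cdot\Lambda_{a,w-h_a}.
\end{equation}

Let $\widehat Y_k$ be generated by $e_n,f_n$ for $n\geq0$ and by the commuting coefficients of a series $\psi(u)=\sum_n\psi_nu^{-n-1}$ with leading term $u^k$. Define $e[p]$ and $f[p]$ linearly by $e[z^n]=e_n$ and $f[z^n]=f_n$. The relations are
\begin{equation}\label{eq:relations}
\begin{gathered}
\psi(u)e[p]=e[p(z)g(u-z)]\psi(u),\qquad\psi(u)f[p]=f[p(z)g(z-u)]\psi(u),\\
[e[p],f[q]]=\Res p(u)q(u)\psi(u).
\end{gathered}
\end{equation}

Let $Y^0$ be the polynomial ring in the non-leading coefficients of $\psi(u)$. We have $\log g(x)=2\sigma x^{-3}+\cdots$. Hence $c_0$ and $c_1$ are central, and the coefficient of $u^{-m-3}$ in $\log g(u-z)$ has degree exactly $m$ in $z$. A triangular linear change of the remaining coefficients of $\log(u^{-k}\psi(u))$ therefore gives $Y^0=\CC[c_0,c_1,s_0,s_1,\dots]$, where the first line of \eqref{eq:relations} becomes
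\[
[s_m,e[p]]=e[z^mp],\qquad[s_m,f[p]]=-f[z^mp].
\]

\subsubsection{Words}
A \emph{word} is an expression $\bx=x_1(z_1)\cdots x_n(z_n)$ with each $x_i\in\{e,f\}$. For $p=\sum p_{\mathbf m}z^{\mathbf m}\in Y^0[z_1,\dots,z_n]$, put
\[
\langle\bx,p\rangle=\sum_{\mathbf m}x_1[z^{m_1}]\cdots x_n[z^{m_n}]\,p_{\mathbf m}.
\]
On the free algebras generated by the $e_n$ and by the $f_n$, define the \emph{shuffle maps}
\begin{align*}
\sh\langle e(z_1)\cdots e(z_n),p\rangle&=\sum_{S_n}p\prod_{i<j}\zeta(z_i-z_j),&
\sh\langle f(z_1)\cdots f(z_n),p\rangle&=\sum_{S_n}p\prod_{i<j}\zeta(z_j-z_i),
\end{align*}
where the sums symmetrize in the variables. These maps take values in $\Sy_n$, and they are linear for multiplication of $p$ by $\Sy_n$. Their kernels are two-sided ideals of the free algebras.

\begin{Definition}
The \emph{shifted affine Yangian} $Y=Y_k$ is the quotient of $\widehat Y_k$ by the kernels of the two shuffle maps. We write $Y_n^+$ and $Y_n^-$ for the spans of the products of $n$ generators $e_i$, respectively $f_i$.
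\end{Definition}

\begin{Remark}
For transcendental $h_1/h_2$ the kernels are generated by the usual quadratic and cubic relations \cite{AS,SV,Ts}, which gives the familiar presentation. We will not use this.
\end{Remark}

\begin{Lemma}\label{lem:triangular}
We have $Y=\bigoplus_{m,n}Y_m^-\otimes Y_n^+\otimes Y^0$, and $\sh$ embeds $Y_n^\pm$ into $\Sy_n$.
\end{Lemma}
\begin{proof}
The relation $[e_i,f_j]=\psi_{i+j}$ is compatible with each $\ad s_m$. So the diamond lemma decomposes $\widehat Y_k$ in this way with free factors. Let $r$ be a combination of $e$-words of length $n$. By \eqref{eq:relations},
\[
[r,f[q]]=\Res q(u)\,\partial r(u)\,\psi(u),
\]
where $\partial r(u)$ is the sum over $i$ of the terms obtained by deleting the $i$-th letter, setting $z_i=u$, and inserting $\prod_{j>i}g(u-z_j)$. Comparing terms, we find
\[
\sh(\partial r(u))=\sh(r)|_{z_n=u}\cdot\prod_{i<n}\zeta(z_i-u)^{-1}.
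\]
Thus $[\ker\sh,f[q]]\subset(\ker\sh)Y^0$, and the same holds with $e$ and $f$ exchanged. Both kernels are stable under $\ad s_m$, so the decomposition passes to the quotient.
\end{proof}

In $Y$ we have the \emph{exchange relations}
\begin{equation}\label{eq:exchange}
\begin{aligned}
\textstyle\prod_a(z-y-h_a)\,e(z)e(y)&=\textstyle\prod_a(z-y+h_a)\,e(y)e(z),\\
\textstyle\prod_a(z-y+h_a)\,f(z)f(y)&=\textstyle\prod_a(z-y-h_a)\,f(y)f(z),\\
(z-y)\,e(z)f(y)&=(z-y)\,f(y)e(z).
\end{aligned}
\end{equation}
These mean that the two sides agree when paired with any polynomial. So two adjacent letters can be swapped at the cost of linear factors $z-y+\epsilon$, with $\epsilon\in\{0,\pm h_1,\pm h_2,\pm h_3\}$.

\subsubsection{Fundamental monopole operators}
In the Coulomb branch quotients, $e[p]$ and $f[p]$ become the FMOs of charge $\pm1$ with dressing $p$. The undressed ones have the following property.

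\begin{Lemma}\label{lem:adnil}
The derivations $\ad e_0$ and $\ad f_0$ of $Y$ are locally nilpotent.
\end{Lemma}
\begin{proof}
Write $\zeta(x)=x^2+\sigma_2+\sigma/x$. Then $\sh[e_1,e_0]=2\sigma$. Hence $\sh[e_0,[e_1,e_0]]$ is a multiple of
\[
\sum_{S_3}\frac{(z_1-z_2)^2+\sigma_2}{z_1-z_3},
\]
which vanishes, as one sees by pairing the terms under $z_1\leftrightarrow z_3$. So $(\ad e_0)^3s_1=0$. The elements on which $\ad e_0$ is locally nilpotent form a subalgebra. It contains $e_0$ and $s_1$, hence all $e_m$. It then contains all $s_m$, because $[s_m,e_0]=e_m$, and all $f_m$, because $[e_0,f_m]\in Y^0$. For $f_0$, use the anti-involution that swaps $e_m$ with $f_m$ and fixes $Y^0$.
\end{proof}

\subsection{Rational modules}
A \emph{weight} is a $K$-point of $\operatorname{Spec}Y^0$, that is, a series $\phi\in K((u^{-1}))$ with leading term $u^k$. Multiplying $\phi$ by $g_x$ fixes $c_0,c_1$ and adds $x^m$ to $s_m$. We write $M_\phi$ for the generalized eigenspace of weight $\phi$ in a module $M$. An \emph{eigenvector} means an eigenvector for $Y^0$.

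\begin{Definition}
A vector $v$ in a $Y_K$-module is \emph{rational} if $Y^0_Kv$ is finite-dimensional and each of the maps $p\mapsto e[p]v$ and $p\mapsto f[p]v$ vanishes on a non-zero ideal of $K[z]$. A module is \emph{rational} if all of its vectors are.
\end{Definition}

Finite-dimensional modules are rational, since the kernels of $p\mapsto e[p]$ and $p\mapsto f[p]$ on such a module are non-zero and stable under multiplication by $z$.

\begin{Lemma}\label{lem:words}
If $v$ is rational, then for each word $\bx$ the map $p\mapsto\langle\bx,p\rangle v$ vanishes on an ideal of finite codimension in $K[z_1,\dots,z_n]$. Consequently $v$ generates a rational module.
\end{Lemma}
\begin{proof}
Induct on the length. Suppose that a monic polynomial $q(z_0)$ kills $x(z_0)v$. By \eqref{eq:exchange}, the product of $q(z_0)$ with the factors needed to move $x(z_0)$ past $\bx$ kills $x(z_0)\bx v$. This product is monic in $z_0$, which gives the inductive step. For the last claim, note that the vectors of $Y^0_Kv$ are rational and that $Y^0\langle\bx,K[z]\rangle\subset\langle\bx,K[z]\rangle Y^0$.
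\end{proof}

\subsubsection{Local components}
Let $M$ be rational. The Chinese remainder theorem gives decompositions $e[p]=\sum_{x\in K}e^x[p]$ and $f[p]=\sum_xf^x[p]$, finite on each vector. The $x$-th terms depend only on a jet of $p$ at $x$, so $p$ may be any rational function regular at $x$. Also $\psi(u)v$ is a rational function of $u$ for every $v$. The relations of $Y$ give:
\begin{itemize}
\item[(R1)] $e^x[p]M_\phi\subset M_{\phi g_x}$ and $f^x[p]M_\phi\subset M_{\phi/g_x}$;
\item[(R2)] $[e^x[p],f^y[q]]=\delta_{xy}\Res_xpq\psi$;
\item[(R3)] $e^y(z')e^x(z)=g(z'-z)e^x(z)e^y(z')$ unless $y-x\in\{h_1,h_2,h_3\}$, and\\ $f^y(z')f^x(z)=g(z-z')f^x(z)f^y(z')$ unless $x-y\in\{h_1,h_2,h_3\}$.
\end{itemize}
Say that $x$ is \emph{active} for $v$ if $e^x[p]v\neq0$ or $f^x[p]v\neq0$ for some $p$. If $\phi$ has a pole of order $r$ at $x$, then $\Res_x(u-x)^{r-1}\psi$ has a non-zero eigenvalue on $M_\phi$ and so is invertible there. By (R2) we obtain:
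\begin{itemize}
\item[(R4)] every pole of $\phi$ is active for every non-zero $v\in M_\phi$.
\end{itemize}

\subsubsection{Classes and rows}
Let $\LL=\ZZ h_1+\ZZ h_2$, a lattice of rank two. A \emph{class} is a coset of $\LL$ in $K$, and an \emph{$a$-row} is a coset of $\ZZ h_a$. For a rational function $\phi$ and a class $C$, let $\phi^C$ be the product of the linear factors of $\phi$ whose roots lie in $C$. We call $\phi$ \emph{trivial on $C$} if $\phi^C=1$. The \emph{degree} of $\phi$ on a row is its number of zeros there minus its number of poles.

The $a$-rows in a class are indexed by $\ZZ$. If $\{a,b,c\}=\{1,2,3\}$, then adding $h_b$ and adding $h_c$ move one step in opposite directions. We will use two facts repeatedly:
\begin{itemize}
\item $g_x$ has degree zero on every row.
\item $\Lambda_{b,w}$ has degree zero on every $a$-row for $a\neq b$. Its non-zero degrees on $b$-rows are $1,-2,1$, with $-2$ on the row of $w$.
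\end{itemize}
In particular, all weights of a rational module generated by an eigenvector have the same row degrees.

\section{Levi restriction}

\subsection{Adding a variable}
Let $M$ be a rational module and $a\in\{1,2,3\}$. Choose $w\in K$ whose class $C$ contains no active point of a vector of $M$, and no zero or pole of a weight of $M$. For $j\in\ZZ$ put $w^{(j)}=w+jh_a$. Let $M\boxtimes_aw=\bigoplus_{j\in\ZZ}M_j$, where $M_j=\{v_j:v\in M\}$ is a copy of $M$, and define
\begin{equation}\label{eq:box}
\begin{aligned}
\psi(u)v_j&=\Lambda_{a,w^{(j)}}(u)\,(\psi(u)v)_j,\\
e[p]v_j&=\big(e[p\Lambda_{a,w^{(j)}}]v\big)_j+p(w^{(j+1)})\,v_{j+1},\\
f[p]v_j&=(f[p]v)_j-\sigma h_a^{-2}\,p(w^{(j)})\,\big(\psi(w^{(j)})v\big)_{j-1}.
\end{aligned}
\end{equation}

\begin{Proposition}\label{prop:box}
These formulas make $M\boxtimes_aw$ a rational module, which is simple if $M$ is simple. Its annihilator in $Y$ depends only on $a$ and $\Ann_YM$, and it is monotone in $\Ann_YM$.
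\end{Proposition}
\begin{proof}
The first line of \eqref{eq:relations} follows from \eqref{eq:shift}. Consider $[e[p],f[q]]v_j$ and put $G=pq\psi$. Its component in $M_{j+1}$ vanishes directly, and its component in $M_{j-1}$ vanishes by \eqref{eq:shift}. Its component in $M_j$ is
\[
\sum_{x\notin C}\Res_x\big(G\Lambda_{a,w^{(j)}}\big)v+\sigma h_a^{-2}\big(G(w^{(j+1)})-G(w^{(j)})\big)v.
\]
The residues of $\Lambda_{a,w^{(j)}}$ at $w^{(j+1)}$ and $w^{(j)}$ are $\sigma h_a^{-2}$ and $-\sigma h_a^{-2}$. So this is the sum of all residues of $G\Lambda_{a,w^{(j)}}v$, as required.

Next let $r$ be a combination of $e$-words with $\sh(r)=0$. By \eqref{eq:shift}, its component $M_j\to M_{j+m}$ is given by $\prod_i\Lambda_{a,w^{(j)}}(z_i)\cdot r'$, where $r'$ is formed as follows. Delete $m$ letters in all possible ways, and substitute $w^{(j+m)},\dots,w^{(j+1)}$ for their variables from left to right. Then insert $g(z_i-w^{(l)})$ whenever the deleted letter $w^{(l)}$ stood to the right of a surviving letter $z_i$.

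Now specialize $m$ variables of $\sh(r)$ to these $m$ points. Since $\zeta(-h_a)=0$, only the terms in which they appear in the above order survive. The result is
\[
\sh(r')\prod_{l>l'}\zeta(w^{(l)}-w^{(l')})\prod_{l,i}\zeta(w^{(l)}-z_i).
\]
The extra factors are non-zero because $h_1/h_2\notin\QQ$, so $\sh(r')=0$. The denominators of $r'$ can be cleared by a symmetric polynomial that does not vanish at active points. Hence $r'$ acts by zero on $M$. For $f$-words the argument is the same, with the factors $g$ arising when $\psi(w^{(l)})$ is moved to the right. Thus we have a module, and it is visibly rational.

A submodule is stable under projection to weight spaces and under local components. Since $\psi(w^{(j)})$ is invertible on $M$, it equals $\bigoplus_jM'_j$ for a submodule $M'\subset M$. This gives simplicity.

Finally, let $y\in Y$ and $v\in M$. The component of $yv_j$ in $M_{j+m}$ is the value at $w^{(j)}$ of a rational function. Its expansion at infinity has the form $\sum_l(y_{m,l}v)w^{-l}$, with elements $y_{m,l}\in Y$ that do not depend on $M$ or $v$. So $y$ kills $M\boxtimes_aw$ if and only if every $y_{m,l}$ kills $M$.
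\end{proof}

\subsection{Splitting off a variable}
We will need the following converse.

\begin{Proposition}\label{prop:split}
Let $M\neq0$ be a rational module, let $w\in K$, and let $C$ be the class of $w$. Suppose that every weight $\phi$ of $M$ has $\phi^C=\Lambda_{a,w^{(j)}}$ for some $j$. Then $M$ has a non-zero submodule of the form $M'\boxtimes_aw$.
\end{Proposition}
\begin{proof}
Let $M^{(j)}$ be the sum of the weight spaces with $\phi^C=\Lambda_{a,w^{(j)}}$. Comparing the values of $s_0$ and $s_1$, we see from (R1) that the only components in $C$ that can be non-zero on $M^{(j)}$ are $e^x$ with $x=w^{(j+1)}$ and $f^x$ with $x=w^{(j)}$. Let $x=w^{(j+1)}$. By (R2),
\begin{equation}\label{eq:split}
\Res_xp\psi=-f^x[1]e^x[p]\ \text{ on }M^{(j)},\qquad\Res_xp\psi=e^x[1]f^x[p]\ \text{ on }M^{(j+1)}.
\end{equation}
Both residues are invertible when $p=1$. So $U=e^x[1]$ and $f^x[1]$ are bijections between $M^{(j)}$ and $M^{(j+1)}$.

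On $M^{(j)}$ put $\psi'=\psi/\Lambda_{a,w^{(j)}}$. Let $M_j\subset M^{(j)}$ consist of the vectors $v$ for which $\psi'(u)v$ is regular on $C$. This subspace is stable under $Y^0$ and contains the eigenvectors. For $v\in M_j$ the poles of $\psi(u)v$ in $C$ are simple, so \eqref{eq:split} gives
\[
e^{w^{(j+1)}}[p]v=p(w^{(j+1)})Uv,\qquad f^{w^{(j)}}[p]v=-\sigma h_a^{-2}p(w^{(j)})\,U^{-1}\psi'(w^{(j)})v.
\]
By \eqref{eq:shift}, these operators commute with $\psi'(u)$. Hence $U$ restricts to a bijection $M_j\to M_{j+1}$. The components at points outside $C$ preserve $M_j$, because $g_x$ is regular and non-zero on $C$ for $x\notin C$. Therefore $\bigoplus_jM_j$ is a non-zero submodule.

On $M_j$ define
\[
e'[p]=\sum_{x\notin C}e^x[p/\Lambda_{a,w^{(j)}}],\qquad f'[p]=\sum_{x\notin C}f^x[p].
\]
These commute with $U$ by (R2), (R3) and \eqref{eq:shift}. Together with $\psi'$ they satisfy \eqref{eq:relations}, since $\psi'$ has no poles in $C$. On a given vector, a word in $e'$ acts as the corresponding word in $e$ multiplied by $\prod_ip_0(z_i)$, for a polynomial $p_0$ with suitable jets. The same holds for $f'$. So the kernels of the shuffle maps act by zero. Thus $M'=M_0$ is a rational module, and the action on $\bigoplus_jM_j$ is \eqref{eq:box}.
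\end{proof}

\subsection{The ideals $P(\bN,F)$}
Let $F$ be a finite-dimensional simple $Y_K$-module. It is generated by an eigenvector killed by all $e[p]$. By Lemma \ref{lem:triangular}, it is determined by the weight of this vector, its \emph{highest weight}, which is the weight with the largest value of $s_0$. Choose types $a_1,\dots,a_n$ as in the introduction. Choose $w_1,\dots,w_n\in K$ in distinct classes, avoiding the finitely many classes that are relevant to $F$. Put
\begin{equation}\label{eq:standard}
M(\bN,F)=F\boxtimes_{a_1}w_1\boxtimes_{a_2}\cdots\boxtimes_{a_n}w_n,\qquad P(\bN,F)=\Ann_YM(\bN,F).
\end{equation}
For a weight $\phi$ of $F$, let $Z_\phi$ be the closure of the set of all weights $\phi\prod_r\Lambda_{a_r,x_r}$ with $x_r\in K$.

\begin{Lemma}\label{lem:closure}
The irreducible components of the zero set of $\Ann_{Y^0_K}M(\bN,F)$ are the $Z_\phi$. They have dimension $n$, and $Z_\phi$ determines $\phi$ and $\bN$.
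\end{Lemma}
\begin{proof}
The lattice $\prod_r(w_r+\ZZ h_{a_r})$ is Zariski dense, so the annihilator vanishes on each $Z_\phi$. Conversely, a function vanishing on all the $Z_\phi$ has its $(\dim F)$-th power in the annihilator. The generic point of $Z_\phi$ is $\phi\prod_r\Lambda_{a_r,x_r}$ with the $x_r$ algebraically independent over $K$. Its factors in the classes inside $K$ give $\phi$, and the remaining factors give $\bN$.
\end{proof}

\begin{Theorem}\label{thm:ideals}
Let $K=\CC$.
\begin{enumerate}
\item The ideal $P(\bN,F)$ is primitive and is the kernel of \eqref{eq:map}. It does not depend on the $w_r$ or on the order of the types.
\item The ideal $P(\bN,F)$ determines $\bN$ and the isomorphism class of $F$.
\item The algebra $Y/P(\bN,F)$ is a domain if and only if $\dim F=1$.
\item If $P(\bN,F)$ annihilates a finite-dimensional simple module $F'$, then $P(\bN+\bN',F)\subset P(\bN',F')$.
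\end{enumerate}
\end{Theorem}
\begin{proof}
By Proposition \ref{prop:box}, $M(\bN,F)$ is simple and its annihilator is independent of the $w_r$. Iterating \eqref{eq:box} gives the operators \eqref{eq:map}, evaluated on a Zariski dense lattice. So \eqref{eq:map} is a homomorphism with kernel $P(\bN,F)$.

We may split off the $n$ variables from this simple module in any order, by Proposition \ref{prop:split}. The result is a module of the form \eqref{eq:standard} for the new order, whose first factor is simple and has the same weights and weight multiplicities as $F$. That factor is therefore isomorphic to $F$. This proves (1).

Part (2) follows from Lemma \ref{lem:closure}. If $\dim F=1$, then the target of \eqref{eq:map} is a domain. If $\dim F>1$, then some $e[p]$ or $f[p]$ is non-zero on $F$, so $F$ has at least two weights. The image of $Y^0$ then has at least two minimal primes and is not a domain. This proves (3). For (4), add the variables counted by $\bN'$ to both $M(\bN,F)$ and $F'$, and use the monotonicity in Proposition \ref{prop:box}.
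\end{proof}

\begin{eg}
The one-dimensional modules $\CC_R$ are given by $e[p]=f[p]=0$ and $\psi(u)=R(u)$, a monic polynomial of degree $k$. Suppose that $R(w)=R(w+mh_1)=0$ with $m>0$. For $M=\CC_R$ and $a=1$, the formulas \eqref{eq:box} are polynomial in $w$, so they still define a module at this value of $w$. The copies $M_0,\dots,M_{m-1}$ form a finite-dimensional subquotient. For any composition factor $F'$ of it, part (4) gives
\[
P\big((N+1,0,0),\CC_R\big)\subset P\big((N,0,0),F'\big).
\]
Here $F'$ plays the role of the cone point of the surface $xy=w^k$.
\end{eg}

\section{Weights of proper quotients}

Fix $\chi\in\CC^2$ and a non-zero ideal $I$ of $Y^\chi=Y_k^\chi$. Lemma \ref{lem:triangular} holds for $Y^\chi$ with $Y^0$ replaced by $\CC[s_0,s_1,\dots]$, and we keep the notation $Y^0$ for this ring. Our goal in this section is to show that the weights of $Y^\chi/I$ are rational functions satisfying a positivity condition.

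\subsection{Hankel minors}
Let $\fh_n\subset Y^0$ be the span of the elements
\[
\Res\,p(u_1,\dots,u_n)\,\Delta_n\,\psi(u_1)\cdots\psi(u_n),
\]
where $p$ is any polynomial. It contains all $n\times n$ minors of the Hankel matrix $(\psi_{i+j})_{i,j\geq0}$. By Kronecker's criterion, a weight at which $\fh_n$ vanishes is a rational function with fewer than $n$ poles.

\begin{Proposition}\label{prop:hankel}
We have $\fh_n\subset I$ for all large $n$.
\end{Proposition}
\begin{proof}
Say that $q\in Y^0[z]$ \emph{annihilates} a word $\bx$ if $\langle\bx,qp\rangle\in I$ for all $p\in Y^0[z]$.

\emph{Step 1: some word is annihilated by a non-zero $q\in Y^0[z]$.} Ideals are graded by $\ad s_0$. So $I$ contains an element $y=\sum_{n\leq N}y_n$ with $y_n\in Y^-_{n-\delta}Y^+_nY^0$ and $y_N\neq0$. Write $z^-$ and $z^+$ for the variables of the letters $f$ and $e$. The series of commuting operators
\begin{equation}\label{eq:H}
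H(u)=u^{-\delta}\exp\Big(\sum_{m\geq1}\frac{\ad s_m}{m}\,u^{-m}\Big)
\end{equation}
preserves $I$, and it acts on $Y^-_{n-\delta}Y^+_nY^0$ as $\prod_j(u-z_j^-)/\prod_i(u-z_i^+)$. For $\pi\in\Sy_N$, consider the operator $\Res\pi\,\Delta_N^2\,H(u_1)\cdots H(u_N)$. It is a sum over the choices of $N$ distinct poles of $H$. So it kills $y_n$ for $n<N$, and it multiplies $y_N$ by $\pm N!\,\pi(z^+)\varrho$, where $\varrho=\prod_{i,j}(z_i^+-z_j^-)$.

The ring $\mathcal O=\Sy_{N-\delta}\otimes\Sy_N\otimes Y^0$ is generated by $\Sy_N$, by $Y^0$, and by the differences of power sums through which the $\ad s_m$ act. Hence $\varrho\,\mathcal O\,y_N\subset I$. By Lemma \ref{lem:triangular}, $\sh$ embeds $Y^-_{N-\delta}Y^+_NY^0$ as an $\mathcal O$-submodule of $\mathcal O$. Every $y'$ in this module therefore satisfies $\sh(y_N)y'=\sh(y')y_N$. It follows that $q=\varrho\,\sh(y_N)$ annihilates the word $\bx=f\cdots f\,e\cdots e$.

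\emph{Step 2: we may take $q\in\CC[z]$.} Let $d$ be the total degree of $q$ in the $s_m$, and lengthen the word to $\bx\,e(y_1)\cdots e(y_d)$. For $S\subset\{1,\dots,d\}$, let $q^S$ be obtained from $q$ by substituting $s_m+\sum_{i\in S}y_i^m$ for each $s_m$. Then $q^S$ annihilates the reordered word
\[
\prod_{i\notin S}e(y_i)\cdot\bx\cdot\prod_{i\in S}e(y_i).
\]
By \eqref{eq:exchange}, there is a product $E$ of linear factors, independent of $S$, such that every $Eq^S$ annihilates the lengthened word. So does $E\sum_S(-1)^{|S|}q^S$.

The alternating sum kills the terms of $q$ of degree less than $d$. Up to sign, it sends $s_{m_1}\cdots s_{m_d}$ to the symmetrization of $y_1^{m_1}\cdots y_d^{m_d}$. These symmetrizations are linearly independent, so we obtain a non-zero polynomial with scalar coefficients.

\emph{Step 3: passing to $\psi$.} Let $0\neq q\in\CC[z_1,\dots,z_d]$ annihilate $\bx=x_1(z_1)\cdots x_d(z_d)$, and let $x_i'$ be the letter opposite to $x_i$. For $p\in\CC[z,y]$ we have
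\[
\Big\langle\prod_i[x_i(z_i),x_i'(y_i)],\ p\Big\rangle=\pm\Res p(u,u)\,\psi(u_1)\cdots\psi(u_d).
\]
Expand the left side into $2^d$ words. In each word, move every $x_i'(y_i)$ to the left end or the right end, according to the side of $x_i(z_i)$ on which it stands. It crosses only letters with index $j\neq i$, and afterwards $\bx$ appears as a subword.

Let $E'$ be the product of all the factors $y_i-z_j+\epsilon$ and $y_i-y_j+\epsilon$ with $i\neq j$ and $\epsilon\in\{0,\pm h_1,\pm h_2,\pm h_3\}$. If $p$ is divisible by $qE'$, then all $2^d$ terms lie in $I$. The polynomial $Q(u)=q(u)E'(u,u)$ is non-zero, and we conclude that
\[
\Res p\,Q\,\psi(u_1)\cdots\psi(u_d)\in I\qquad\text{for all }p.
\]

The coefficients of $\psi$ commute. So the functional $p\mapsto\Res p\,\psi(u_1)\cdots\psi(u_n)$ sends the ideal generated by the $S_n$-translates of $Q$ into $I$. For large $n$ this ideal contains $\Delta_n$, by Lemma \ref{lem:vandermonde}.
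\end{proof}

\subsection{Strings}
The next lemma says that activity at the edge of a class continues forever along a straight line. It holds for all rational modules.

\begin{Lemma}\label{lem:string}
Let $M$ be a rational module, let $v\in M_\phi$, and let $C$ be a class. Order the $a$-rows of $C$ in either direction. Suppose that $v$ has an active point in $C$, and that $\phi$ has degree zero on all rows above the highest row containing such a point.

Then there are $b\neq a$, $w\in C$, $v_1\in M$ and $x_0\in\{e_0,f_0\}$ with the following property. Put $\phi'=\phi/\Lambda_{b,w}$. For infinitely many $w'$, some $x_0^nv_1$ has a non-zero component of weight $\phi'\Lambda_{b,w'}$.
\end{Lemma}
\begin{proof}
Label the other two indices $b,c$ so that adding $h_b$ moves up. Let $x$ be an active point in the highest active row. By (R4), $\phi$ has no poles in the higher rows. Since its degrees there vanish, it has no zeros there either.

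Suppose that $v_1=e^x[p]v\neq0$, and put $y=x+h_b$. By (R2), every $f$-component in a higher row kills $v_1$. By (R3), so does every $e$-component in a higher row except possibly $e^y$. The weight $\phi g_x$ of $v_1$ has a simple pole at $y$. Therefore
\[
0\neq(\Res_y\psi)v_1=-f^y[1]e^y[1]v_1,
\]
and $v_2=e^y[1]v_1$ is non-zero. The pair $(v_1,y)$ satisfies the same hypotheses as $(v,x)$. Continuing, we get non-zero vectors $v_{n+1}=e^{x+nh_b}[1]v_n$. By \eqref{eq:shift}, $v_{n+1}$ has weight $\phi'\Lambda_{b,x+nh_b}$, where $w=x-h_b$.

We claim that $v_{n+1}$ is the component of $e_0^nv_1$ of this weight. A term $e^{y_n}[1]\cdots e^{y_1}[1]v_1$ has this weight only if the $y_i$ are a permutation of $x+h_b,\dots,x+nh_b$, since the $s_m$ record their power sums. At each stage only the first remaining point of this list is active. So only one term is non-zero.

If instead $f^x[p]v\neq0$, then the weight $\phi/g_x$ has a simple pole at $x-h_c$, which is one row higher. The same argument applies to the operators $f^{x-nh_c}[1]$, with $c$ in place of $b$ and $w=x$.
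\end{proof}

\subsection{Good and bad weights}
For a weight $\phi$, let $\fp_\phi\subset Y^0$ be the prime ideal of functions vanishing at $\phi$. Let $\td\phi$ be the transcendence degree of $Y^0/\fp_\phi$ over $\CC$. If $\phi$ is rational, this is the transcendence degree of its zeros and poles. It then depends only on the set of classes on which $\phi$ is non-trivial.

\begin{Definition}
A weight $\phi$ \emph{occurs} if $\fp_\phi$ is the annihilator in $Y^0$ of a vector in some $Y^\chi/I$-module.
\end{Definition}

The weight of an eigenvector in a $(Y^\chi/I)_K$-module occurs. Conversely, if $\phi$ occurs, then $(I+Y^\chi\fp_\phi)\cap Y^0=\fp_\phi$. So the vector $1\otimes1\in(Y^\chi/I)\otimes_{Y^0}K$ is non-zero, and it is an eigenvector of weight $\phi$. By Proposition \ref{prop:hankel}, the weights that occur are rational, with a bounded number of poles and with bounded $\td$.

\begin{Lemma}\label{lem:nonrational}
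Let $v$ be an eigenvector of weight $\phi$ in a $(Y^\chi/I)_K$-module. If $v$ is not rational, then $\phi g_x$ or $\phi/g_x$ occurs, with $x$ transcendental over $K$.
\end{Lemma}
\begin{proof}
For $t\in Y^0$ we have $t\,e[p]v=e[p\cdot t(\phi g_z)]v$. Taking $t=s_1$ shows that the kernel of $p\mapsto e[p]v$ is an ideal. If it is zero, then the annihilator of $e_0v$ in $Y^0$ is $\fp_{\phi g_x}$. The case of $f$ is the same.
\end{proof}

\begin{Definition}
A rational weight $\phi$ is \emph{bad} if it is non-trivial on a class $C$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\phi$ has degree zero on every row of $C$, in all three directions;
\item[(ii)] for some $a$, the first or the last non-zero degree of $\phi$ on the $a$-rows of $C$ is negative.
\end{itemize}
Otherwise $\phi$ is \emph{good}.
\end{Definition}

\begin{Proposition}\label{prop:good}
Every weight that occurs is good. Consequently, every eigenvector in a $(Y^\chi/I)_K$-module is rational.
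\end{Proposition}
\begin{proof}
Suppose not. Choose a bad weight $\phi$ that occurs, with $\td\phi$ maximal, and let $C$ be a class as in the definition. Take an eigenvector $v$ of weight $\phi$. For $x$ transcendental over $K$, the weights $\phi g_x^{\pm1}$ are bad and have larger $\td$. So $v$ is rational by Lemma \ref{lem:nonrational}, and it generates a rational module $M$.

In case (ii), order the $a$-rows so that the highest row of non-zero degree has negative degree. That row contains a pole. In case (i), choose any $a$, and note that $\phi$ has a pole in $C$. In both cases (R4) shows that Lemma \ref{lem:string} applies.

We obtain $b\neq a$ and $\phi'=\phi/\Lambda_{b,w}$, together with eigenvectors in $M$ of weights $\phi'\Lambda_{b,w'}$ for infinitely many $w'$. These eigenvectors form a single vector in a direct product of copies of $M$. For $t\in Y^0$, the value $t(\phi'\Lambda_{b,w'})$ is a polynomial in $w'$. So the annihilator of this vector shows that $\phi'\Lambda_{b,x}$ occurs, with $x$ transcendental over $K$.

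In case (ii), $\phi'$ has the same degrees on $a$-rows as $\phi$. In case (i), its non-zero degrees on the $b$-rows of $C$ are $-1,2,-1$. Either way, $\phi'$ is non-trivial on $C$ and satisfies (ii) there. Hence $\phi'\Lambda_{b,x}$ is bad and has $\td$ equal to $\td\phi+1$, a contradiction.

The last statement follows from Lemma \ref{lem:nonrational}, since $\phi g_x^{\pm1}$ satisfies (i) on the class of $x$.
\end{proof}

\section{Classification of primitive ideals}

\subsection{Prime ideals}
We can now state the main structural result. It applies to all prime ideals, at the cost of extending the field.

\begin{Theorem}\label{thm:prime}
Let $P$ be a non-zero prime ideal of $Y^\chi$. There are a field $K$, a finite-dimensional simple $Y_K$-module $F$ and a triple $\bN$ such that $P$ is the annihilator in $Y^\chi$ of a module $M(\bN,F)$.
\end{Theorem}

\subsection{Proving Theorem \ref{thm:prime}}
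Put $R=Y^\chi/P$. We use the results of \S4 with $I=P$.

\subsubsection{A faithful rational module}
Apply Lemma \ref{lem:associated} to $R$ as a right $Y^0$-module. We get a prime $\fp\subset Y^0$ such that the left ideal $L=\{r\in R:r\fp=0\}$ is non-zero and torsion-free over $Y^0/\fp$. Let $K$ be an algebraic closure of the fraction field of $Y^0/\fp$. Let $\phi_0$ be the corresponding weight, and form the left $R_K$-module
\[
\widetilde W=L\otimes_{Y^0/\fp}K.
\]
Every non-zero $v\in\widetilde W$ can be written as $\sum_it_i\otimes\beta_i$, with $0\neq t_i\in L$ and with the $\beta_i$ linearly independent over $Y^0/\fp$. By torsion-freeness,
\begin{equation}\label{eq:ann}
\Ann_R(v)=\bigcap_i\Ann_R(t_i).
\end{equation}
Since $R$ is prime, no non-zero ideal of $R$ kills $v$. Thus \emph{every non-zero submodule of $\widetilde W$ is faithful over $R$}.

\begin{Lemma}
The module $\widetilde W$ contains an eigenvector.
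\end{Lemma}
\begin{proof}
The grading by $\ad s_0$ passes to $L$ and $\widetilde W$. Apply Lemma \ref{lem:associated} to a non-zero graded piece of $\widetilde W$, of degree $\delta$, as a left $Y^0_K$-module. We get a vector $v$ whose annihilator in $Y^0_K$ is prime. Let $\phi$ be the generic point of this prime, over an algebraically closed extension of $K$. Then $\phi$ occurs.

The operator $\ad s_m$ on $L$ induces $s_m-s_m(\phi_0)$ on $\widetilde W$. The vector $v$ involves only words of bounded length. So, as in Step 1 of Proposition \ref{prop:hankel}, it is killed by all large Hankel minors of the series $H(u)$ from \eqref{eq:H}. Hence the value of $H(u)$ at $\phi$ is a rational function $\prod_j(u-x_j^-)/\prod_i(u-x_i^+)$ of degree $-\delta$. This means that
\[
\phi=\phi_0\prod_ig_{x_i^+}\prod_jg_{x_j^-}^{-1}.
\]
If $\phi$ were non-trivial on a class outside $K$, it would satisfy (i) there, contradicting Proposition \ref{prop:good}. So $\phi$ is defined over $K$, and $v$ is an eigenvector.
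\end{proof}

Let $W\subset\widetilde W$ be the submodule generated by this eigenvector. It is rational by Proposition \ref{prop:good} and Lemma \ref{lem:words}. Its weights are good, and they all have the same row degrees. A good weight is non-trivial on a class exactly when it has a non-zero row degree there. So all weights of $W$ are non-trivial on the same finite set $\mathcal C$ of classes, and they have the same transcendence degree $d$. By (R1), all active points lie in classes from $\mathcal C$.

\subsubsection{Escaping poles}
Here is the step that uses the FMOs.

\begin{Lemma}\label{lem:alone}
If Lemma \ref{lem:string} applies to a vector of weight $\phi$ in $W$ and a class $C$, then $\phi^C=\Lambda_{b,w}$ for some $b$ and $w$.
\end{Lemma}
\begin{proof}
Take $b,w,v_1,x_0$ and $\phi'$ from Lemma \ref{lem:string}, and write $v_1=\sum_it_i\otimes\beta_i$ as above. By Lemma \ref{lem:adnil}, there is an $m$ with $(\ad x_0)^{m+1}t_i=0$ for all $i$. For every $n$ we then have
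\[
x_0^nt_i=\sum_{j\leq m}\binom nj\big((\ad x_0)^jt_i\big)x_0^{n-j}\ \in\ \sum_{j\leq m}x_0^jt_iR.
\]
By \eqref{eq:ann}, the ideal $\fa=\bigcap_{j\leq m}\Ann_{Y^0}(x_0^jv_1)$ therefore kills $x_0^nv_1$ for all $n$. So $\fa$ vanishes at $\phi'\Lambda_{b,w'}$ for infinitely many $w'$. It follows that $\fa$ vanishes at $\phi'\Lambda_{b,x}$, with $x$ transcendental over $K$.

On the other hand, $\fa$ contains a finite product of primes attached to weights of $W$, and these weights have transcendence degree $d$. Hence
\[
\td\phi'+1=\td(\phi'\Lambda_{b,x})\leq d.
\]
Now $\phi'$ agrees with $\phi$ on all classes other than $C$. If it were also non-trivial on $C$, we would have $\td\phi'=d$. So $\phi'$ is trivial on $C$.
\end{proof}

Call $C\in\mathcal C$ \emph{bounded} if only finitely many of its points are active for vectors of $W$, and \emph{free} otherwise.

\begin{Corollary}\label{cor:free}
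If $C$ is free, there are $b$ and $w$ such that every weight $\phi$ of $W$ has $\phi^C=\Lambda_{b,w+jh_b}$ for some $j\in\ZZ$.
\end{Corollary}
\begin{proof}
The active points of $C$ meet infinitely many $1$-rows or infinitely many $2$-rows. Only finitely many rows have non-zero degree. So Lemma \ref{lem:string} applies to some weight vector, and Lemma \ref{lem:alone} gives a weight with $\phi^C=\Lambda_{b,w}$.

For $a\neq b$, all $a$-rows of $C$ then have degree zero. Every weight has a pole in $C$, so by (R4) Lemma \ref{lem:string} applies to every non-zero weight vector. Thus every weight has $\phi^C=\Lambda_{b',w'}$ for some $b'$ and $w'$. The row degrees force $b'=b$ and $w'\in w+\ZZ h_b$.
\end{proof}

\subsubsection{The remaining factor}
Apply Proposition \ref{prop:split} to each free class in turn, which Corollary \ref{cor:free} allows. We obtain a non-zero submodule
\[
M\boxtimes_{a_1}w_1\boxtimes_{a_2}\cdots\boxtimes_{a_n}w_n\subset W,
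\]
where $M$ is rational. Its weights are obtained from weights of $W$ by keeping only the factors in the bounded classes.

Every weight of $W$ is the weight of its generator times a product of factors $g_x^{\pm1}$ with $x$ active. So the zeros and poles of the weights of $M$ lie in a fixed finite set. These weights have degree $k$ and boundedly many poles, so there are finitely many of them. Considering $s_0$, we see that $Y_m^\pm$ acts by zero on $M$ for large $m$. By Lemmas \ref{lem:triangular} and \ref{lem:words}, every cyclic submodule of $M$ is then finite-dimensional.

Choose a simple submodule $F\subset M$. Then $M(\bN,F)$ is a non-zero submodule of $\widetilde W$, so it is faithful over $R$. This proves Theorem \ref{thm:prime}. \qed

\subsection{Primitive ideals}

\begin{Theorem}\label{thm:primitive}
Every primitive ideal of $Y$ either equals $(c_0-\chi_0,c_1-\chi_1)$ for a unique $\chi$, or equals $P(\bN,F)$ for a unique $\bN$ and a finite-dimensional simple $Y$-module $F$, unique up to isomorphism. All of these ideals are primitive, and the two families are disjoint.
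\end{Theorem}
\begin{proof}
Choose a complex weight $\phi$ with central character $\chi$ that is not a rational function. By Lemma \ref{lem:triangular} there is a simple module with highest weight $\phi$. It is faithful over $Y^\chi$ by Proposition \ref{prop:hankel}. So the ideals of the first family are primitive. Theorem \ref{thm:ideals} gives primitivity and uniqueness for the second family. The families are disjoint because the zero set in Lemma \ref{lem:closure} is finite-dimensional.

Now let $V$ be a simple $Y$-module. It has countable dimension, so $\End_YV=\CC$ by Dixmier's lemma. In particular, $V$ is a module over some $Y^\chi$. Suppose that its annihilator $P\subset Y^\chi$ is non-zero, and put $R=Y^\chi/P$. Take $K$, $\bN$ and $F$ from Theorem \ref{thm:prime}. We must show that $F$ is defined over $\CC$.

We claim that every non-zero ideal $J$ of $R_K$ meets $R$. Choose $0\neq\sum_{i=1}^mr_i\otimes\beta_i\in J$ with $m$ minimal. Minimality gives $r_1yr_i=r_iyr_1$ for all $y\in R$. Choose $v\in V$ with $r_1v\neq0$. If $r_iv$ were not a multiple of $r_1v$, the density theorem would give a $y$ with $yr_1v=0$ and $r_1yr_iv\neq0$. So $r_iv=\lambda r_1v$ with $\lambda\in\CC$. Then $r_i-\lambda r_1$ kills $Rr_1v=V$, and $r_i=\lambda r_1$. Thus $m=1$, which proves the claim.

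It follows that $M(\bN,F)$ is faithful over $R_K$, so its annihilator in $Y^0_K$ is $(P\cap Y^0)\otimes K$. Prime ideals of a commutative $\CC$-algebra stay prime under extension of scalars. So each component $Z_\phi$ in Lemma \ref{lem:closure} is stable under $\operatorname{Aut}(K/\CC)$. Since $Z_\phi$ determines $\phi$, all weights of $F$ have complex coefficients.

In particular this holds for the highest weight. Therefore $F\cong F_0\otimes K$, where $F_0$ is the simple $Y$-module with that highest weight. By Proposition \ref{prop:box}, the annihilator of $V$ in $Y$ is $P(\bN,F_0)$.
\end{proof}

\subsection{Simplicity}\label{sec:simplicity}
It remains to find the finite-dimensional modules for small shifts.

\begin{Lemma}\label{lem:small}
Let $F$ be a finite-dimensional simple $(Y_k)_K$-module. Then $k\geq0$. If $k\leq1$, then $F$ is one-dimensional, with weight $1$ when $k=0$ and weight $u+c_0$ when $k=1$.
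\end{Lemma}
\begin{proof}
If $k<0$, then $[e_0,f_{-k-1}]=1$, which is impossible by taking traces. Let $k\in\{0,1\}$ and put $f=f_{1-k}$. The commutator $[e_0,f]=\psi_{1-k}=c_1+c_0^2/2$ is a scalar on $F$ of trace zero, so it vanishes.

The commutator $[e_1,f]=\psi_{2-k}$ acts as $2\sigma s_0$ plus a scalar. So after rescaling, $e_1$ and $f$ define an action of $\mathfrak{sl}_2$ on $F$. In $\End(F)$, the operator $e_0$ has positive weight for this action and commutes with the lowering operator. Hence $e_0=0$. Applying $\ad s_m$ gives $e_m=0$ for all $m$. Then $\psi(u)$ is a polynomial with central coefficients, so $Y^0$ acts by scalars and $f_m=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-simple}]
Expanding \eqref{eq:Lambda} gives
\[
\log\Lambda_{a,w}(u)=\frac{\sigma}{h_a}u^{-2}+O(u^{-3}).
\]
So passing from $F$ to $M(\bN,F)$ preserves $c_0$ and adds $\sigma\sum_aN_a/h_a$ to $c_1$.

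The algebra $Y^\chi_k$ fails to be simple if and only if it has a non-zero prime ideal. By Theorem \ref{thm:prime} and Lemma \ref{lem:small}, there is none when $k<0$. For $k\in\{0,1\}$, the same results and Theorem \ref{thm:ideals} show that the non-zero primes are the ideals $P(\bN,F)$ with central character $\chi$, where $F$ is one-dimensional. Such an $F$ has $c_1+c_0^2/2=0$. It has $c_0=0$ when $k=0$, and $c_0$ is arbitrary when $k=1$. This gives conditions (1) and (2). For $k\geq2$, every $\chi$ is the central character of some one-dimensional module $\CC_R$.

Finally, a non-trivial rational relation among $1/h_1,1/h_2,1/h_3$ gives a non-zero equation of degree at most two for $h_1/h_2$ over $\QQ$. If there is no such equation, then $\bN$ in \eqref{eq:resonant} is unique. In cases (1) and (2) there is then exactly one non-zero prime ideal, and it is necessarily maximal.
\end{proof}

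\appendix
\section{Two lemmas from commutative algebra}\label{sec:appendix}

The first lemma is known from the theory of symmetric ideals (see \cite{NS}). We include a short proof.

\begin{Lemma}\label{lem:vandermonde}
Let $0\neq Q\in\CC[u_1,\dots,u_d]$. For large $n$, the ideal of $\CC[u_1,\dots,u_n]$ generated by the $S_n$-translates of $Q$ contains $\Delta_n$.
\end{Lemma}
\begin{proof}
Choose a monomial $u^{\mathbf m}$ of $Q$ and an integer $N$ larger than all partial degrees of $Q$. Since $\Delta_n$ divides $\Delta_{n+1}$, it suffices to treat $n=dN$. Multiply $Q$ by
\[
\prod_{i\leq d}u_i^{(i-1)N}\prod_{i>d}u_i^{l_i},
\]
where the $l_i$ list the elements of $\{0,\dots,n-1\}$ other than the numbers $(j-1)N+m_j$ with $j\leq d$. The term coming from $u^{\mathbf m}$ has exponents $0,\dots,n-1$ in some order. Every other term has a repeated exponent. So antisymmetrizing gives a non-zero multiple of $\Delta_n$.
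\end{proof}

The ring $Y^0/(\fh_n)$ need not be Noetherian, but its modules still have associated primes.

\begin{Lemma}\label{lem:associated}
Let $M\neq0$ be a $Y^0_K$-module killed by $\fh_n$. There is a prime $\fp$ such that $\{v\in M:\fp v=0\}$ is non-zero and torsion-free over $Y^0_K/\fp$.
\end{Lemma}
\begin{proof}
We first show that some non-zero element of $M$ is killed by a prime containing $\Ann M$. As $\fh_0=\CC$, we can choose $m<n$ with $\fh_mM\neq0$ and $\fh_{m+1}M=0$. Choose $v$ with $\fh_mv\neq0$, and define a $Y^0_K$-linear map
\[
\kappa:\Sy_m\otimes Y^0_K\to M,\qquad\kappa(\pi)=\big(\Res\pi\,\Delta_m^2\,\psi(u_1)\cdots\psi(u_m)\big)v.
\]
It is non-zero, because antisymmetrizing $p$ in the definition of $\fh_m$ shows that $\kappa(\Sy_m)=\fh_mv$.

Let $D(u)=\prod_{i\leq m}(u-u_i)$. Since $D(u)\Delta_m=\pm\Delta_{m+1}$ and $\fh_{m+1}v=0$, the map $\kappa$ kills the ideal generated by the coefficients of the negative powers of $u$ in $D(u)\psi(u)$. The quotient $B$ by this ideal is generated by the coefficients of the two polynomials $D$ and $D\psi$. So $B$ is Noetherian.

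Let $\fa$ be the largest ideal of $B$ contained in $\ker\kappa$. It is proper, and it contains the image of $\Ann M$. Choose $\beta\in B$ such that $(\fa:\beta)$ is prime. As $\beta\notin\fa$, there is a $\beta'$ with $\kappa(\beta\beta')\neq0$. This element is killed by the preimage of $(\fa:\beta)$ in $Y^0_K$, which is a prime of the required kind.

Every prime containing $\fh_n$ has a residue field of finite transcendence degree over $K$. Among the primes that contain $\fh_n$ and kill a non-zero element of $M$, choose $\fp$ with this degree minimal. Suppose that some $v'\neq0$ had annihilator strictly larger than $\fp$. The first part, applied to $Y^0_Kv'$, would give a prime strictly containing $\fp$ that kills a non-zero element. That prime has smaller transcendence degree, a contradiction.
\end{proof}

\end{document}
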